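\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sy}{\mathcal{S}}

\begin{document}

\title{Structural balance without self--appraisals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groups in conflict often end up as two hostile camps. A standard explanation lets each tie move with the judgment of third parties, so that friends of friends and enemies of enemies become friends. This dynamical system has been solved when agents also appraise themselves, but its long--run behavior is known only in part when they appraise only others. We settle the conjecture of Cisneros-Velarde and Bullo on this case. If ties are reciprocal, then for every number of agents $n\geq3$ and almost every initial network, the society reaches structural balance in finite time. If ties need not be reciprocal, the conjectured conclusion fails for every even $n\geq4$. The dynamics conserves a family of determinants, and their signs keep an open set of initial networks from ever becoming balanced.
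\end{abstract}

\section{Introduction}

Many conflicts begin with a tangle of sympathies and rivalries and end with two sides. The classical account of this regularity is the theory of structural balance. \citet{heider} argued that people are uneasy with inconsistent relations, such as having two friends who dislike each other. \citet{cartwright} showed that a complete network free of such inconsistencies consists of at most two factions, friendly within and hostile between. This describes the networks in which nobody feels pressure to change. It does not say that a society will find its way to one.

\citet{kulakowski} proposed a simple process to fill this gap. Ties have a sign and an intensity, and the tie between two agents moves with the sum, over third parties, of the product of the two ties that pass through the third party. \citet{marvel11} solved the version in which each agent also has a tie to herself. The matrix of ties then obeys $\dot X=X^2$, its eigenvectors never move, and the leading one determines the factions. Self--appraisals are not part of Heider's theory, however, and the explicit solution depends on them.

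\citet{cvb} study the same process without self--appraisals, which they call the \emph{pure--influence model}. The eigenvectors now move, and there are continua of unbalanced network shapes at which the process can remain. On the basis of simulations they conjecture that balance is nevertheless reached from generic initial networks in two cases: i) when ties are symmetric, for every population size, and ii) when ties are asymmetric, for large populations. We prove the first claim and disprove the second.

For symmetric ties, we show that the shape of the network has no stable resting place other than the balanced ones. An unbalanced rest point either has a group that is cut off from the others, or needs at least two dimensions to describe who is close to whom. In the first case consistency increases if the group is linked to the others. In the second it increases if one dimension is stretched at the expense of another. It follows that almost every initial network becomes balanced in finite time, and we obtain the exact profile with which this happens.

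For asymmetric ties, we find a conservation law. Divide the population into two halves and consider the square matrix of appraisals from the first half to the second. Its determinant never changes, whichever division is chosen. We show that there is a pattern of signs of these determinants that no balanced network can have, and that a simple status hierarchy has exactly this pattern. The hierarchy, and every network close to it, stays unbalanced for as long as the solution exists.

The second result covers all even population sizes, and a separate argument covers three agents. This refutes the claim that balance is generic in all large populations. It does not decide whether balance is generic for odd $n\geq5$, nor whether its probability tends to one as $n$ grows.

After reviewing earlier work in Section \ref{sec:lit}, we set up the dynamics in Section \ref{sec:model} and state the main results in Section \ref{sec:results}. Section \ref{sec:random} draws consequences for random initial ties, and Section \ref{sec:conclusion} closes with the remaining questions. The proofs are in Appendix \ref{app:proofs}. Appendix \ref{app:chains} extends the symmetric result to influence through longer chains.

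\section{Related literature}\label{sec:lit}

We discuss first the models of balance, and then the mathematical tools. \citet{vaccario} give a recent survey of the former.

\subsection{Dynamics of friendship and enmity}

When ties take only the values $\pm1$, local adjustment can get stuck. \citet{antal} find \emph{jammed states}, which are unbalanced but cannot be improved by changing one tie, and \citet{marvel09} study the landscape formed by these local optima. We show that there are no unbalanced local optima when ties are continuous and only their total intensity is fixed.

For the equation $\dot X=X^2$ with symmetric $X$, \citet{marvel11} show that random initial networks become balanced with a probability that tends to one as the population grows. For a fixed population, balance is not almost sure in that model, since every negative definite matrix decays to zero. \citet{traag} show that the same equation does not generically produce balance from asymmetric initial networks, while the variant $\dot X=XX^\top$ does. Both papers include self--appraisals.

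The closest work is \citet{cvb}. They show that, for symmetric ties, the normalized model without self--appraisals is a gradient flow. They describe its rest points and identify the balanced ones as the global minimizers of dissonance. The gradient structure and the description of the rest points are due to them, and we rederive both to keep the argument self--contained. What we add is the instability of every unbalanced rest point, the resulting almost sure convergence, and the obstruction for asymmetric ties.

\subsection{Gradient flows and frames}

The passage from unstable rest points to an almost sure statement is standard. It combines the convergence theorem of \citet{loj} with the center--stable manifold theorem, as in \citet{lee}. The connected rest points of our model correspond to orthogonal projections with constant diagonal, which are known as equal--norm tight frames. One step of our proof uses the fact that, near a connected projection, the diagonal can be moved in any direction that preserves the trace. This fact underlies the manifold structure described by \citet{dykema}, and we give its short proof.

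\section{The model}\label{sec:model}

The society has $n\geq3$ agents. At time $t$, the number $x_{ij}(t)\in\mathbb{R}$ is the \emph{appraisal} of agent $j$ by agent $i$. It is positive for friendship and negative for enmity. Agents do not appraise themselves, so $x_{ii}=0$.

We write $\M$ for the real $n\times n$ matrices with zero diagonal, and $\Sy\subset\M$ for the symmetric ones, in which ties are \emph{reciprocal}. The map $\Pi$ sets the diagonal of a matrix to zero. We use the inner product $\langle A,B\rangle=\tr(A^\top B)$ and the associated norm.

\subsection{Appraisal updating}

Agent $i$ revises her appraisal of $j$ by listening to every third party $k$, weighting what $k$ thinks of $j$ by what she thinks of $k$:
\begin{equation}\label{eq:model}
\dot x_{ij}=\sum_{k\neq i,j}x_{ik}x_{kj}\quad(i\neq j),\qquad\text{that is,}\qquad \dot X=\Pi(X^2).
\end{equation}
We consider each solution on its maximal interval of existence $[0,T)$, where $T\leq\infty$. If ties start reciprocal, they remain so.\footnote{Unequal influence adds no generality. If agent $k$ enters the sum with a weight $m_k>0$, then the variables $\sqrt{m_im_j}\,x_{ij}$ satisfy \eqref{eq:model} and have the same signs as the $x_{ij}$.}

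With reciprocal ties, the rule is a myopic adjustment toward consistency. Let the payoff of agent $i$ be $\sum_{j,k}x_{ij}x_{jk}x_{ki}$, which rewards her consistent triangles and penalizes the others. Each tie then moves at a speed proportional to its marginal payoff, which is the same for the two agents involved. The sum of all payoffs is $\tr X^3$.

\subsection{Balance}

\begin{definition}
A network $X\in\M$ is \textbf{balanced} if there is $s\in\{-1,1\}^n$ such that $s_is_jx_{ij}>0$ for all $i\neq j$. The vector $s$, up to sign, is its division into factions, one of which may be empty.
\end{definition}

Balance is an open condition. It is also irreversible, because in a balanced network
\begin{equation}\label{eq:absorbing}
s_is_j\dot x_{ij}=\sum_{k\neq i,j}(s_is_kx_{ik})(s_ks_jx_{kj})>0 .
\end{equation}
The conjecture of \citet{cvb} is that $X(t)/\|X(t)\|$ converges to a balanced matrix for generic $X(0)\in\Sy$, and also for generic $X(0)\in\M$ when $n$ is large. We read ``generic'' as ``outside a set of Lebesgue measure zero''.\footnote{Reading it as ``in an open and dense set'' changes neither answer on whether balance is reached. The set of initial networks that become balanced is open, by continuous dependence on initial conditions, and our counterexamples form an open set.}

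\subsection{Intensity and shape}

For reciprocal ties it is useful to separate the \emph{intensity} $\|X\|$ from the \emph{shape} $Z=X/\|X\|$, which lies on the unit sphere $\Sigma$ of $\Sy$. We measure the consistency of a shape by $\Phi(Z)=\frac13\tr Z^3$.

\begin{lemma}\label{lem:shape}
Let $X(0)\in\Sy\setminus\{0\}$, and let $Z(\sigma)$, $\sigma\geq0$, solve
\begin{equation}\label{eq:shape}
\frac{dZ}{d\sigma}=\Pi(Z^2)-(\tr Z^3)\,Z,\qquad Z(0)=\frac{X(0)}{\|X(0)\|}.
\end{equation}
Define $r(\sigma)=\|X(0)\|\exp\int_0^\sigma\tr Z^3$ and $t(\sigma)=\int_0^\sigma 1/r$. Then $X(t(\sigma))=r(\sigma)Z(\sigma)$. Equation \eqref{eq:shape} is the gradient ascent of $\Phi$ on $\Sigma$, and $Z(\sigma)$ converges to one of its rest points.
\end{lemma}

So the shape always settles, and the question is where.

\section{Results}\label{sec:results}

\subsection{Rest points}

The balanced shapes in which all ties are equally strong are
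\[
B_s=\frac{ss^\top-I}{\sqrt{n(n-1)}},\qquad s\in\{-1,1\}^n .
\]
They are rest points of \eqref{eq:shape}, but there are many others. For example, place $n\geq5$ agents at equally spaced angles $\theta_i$ on a circle, and let $z_{ij}$ be proportional to $\cos(\theta_i-\theta_j)$ for $i\neq j$. Neighbors are friends, distant agents are enemies, and the shape does not move. The next result shows that every such rest point is unstable.

\begin{lemma}\label{lem:saddle}
At every rest point of \eqref{eq:shape} other than the $B_s$, the Hessian of $\Phi$ on $\Sigma$ has a strictly positive eigenvalue. In particular, the $B_s$ are the only local maximizers of $\Phi$ on $\Sigma$.
\end{lemma}

To see the idea, consider the circle. Consistency is cubic in the eigenvalues of $Z$, so it pays to concentrate on one axis, deforming the circle into an ellipse. This deformation alone is not feasible, because it creates self--appraisals. We cancel them with a second deformation, which rotates the eigenspaces of $Z$ and costs nothing at second order. Finding the rotation amounts to solving a Laplace equation on the network, and this is possible whenever the network is connected.

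\subsection{Long--run balance with reciprocal ties}

\begin{proposition}[Balance is generic]\label{prop:sym}
For every $n\geq3$ there is a set of Lebesgue measure zero in $\Sy$ outside of which the following holds. The solution of \eqref{eq:model} has a finite maximal time $T$, and there is $s\in\{-1,1\}^n$ such that
\begin{equation}\label{eq:profile}
\lim_{t\uparrow T}\,(T-t)X(t)=\frac{ss^\top-I}{n-2}.
\end{equation}
In particular, $X(t)/\|X(t)\|\to B_s$, and $X(t)$ is balanced from some time $t_0<T$ on.
\end{proposition}

This proves the symmetric part of the conjecture. No assumption is needed on the spectrum of the initial network or on the share of friendly ties. Formula \eqref{eq:profile} also shows that differences in the strength of ties wash out. With self--appraisals, by contrast, the limiting shape retains the unequal entries of the initial leading eigenvector.

\subsection{Persistent imbalance with asymmetric ties}

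We now allow $x_{ij}\neq x_{ji}$, and take $n=2m$ even. Let $A=\{a_1<\dots<a_m\}$ be a set of half of the agents, with complement $A^c=\{b_1<\dots<b_m\}$. Write $X[A,A^c]$ for the submatrix with rows in $A$ and columns in $A^c$, and $\varepsilon(A)$ for the sign of the permutation $(a_1,b_1,\dots,a_m,b_m)$. Define
\[
c_A(X)=\varepsilon(A)\det X[A,A^c].
\]

\begin{lemma}\label{lem:conserved}
Each $c_A$ is constant along every solution of \eqref{eq:model} in $\M$.
\end{lemma}

The reason is that the appraisals from one half to the other change only through the ties within the two halves. These act linearly, and they preserve volume because there are no self--appraisals. The next result says that balance restricts the signs of the conserved quantities.

\begin{lemma}\label{lem:perron}
If $X\in\M$ is balanced, then there are $\lambda_1,\dots,\lambda_n>0$ such that
\[
\sum_{|A|=m}c_A(X)\prod_{i\in A}\lambda_i=0 .
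\]
\end{lemma}

Hence a network in which every $c_A$ is positive can never become balanced. There are $\binom{n}{m}$ such inequalities and only $n(n-1)$ ties, so it is not clear in advance that they can all hold. The following example shows that they can.

\begin{example}[A status hierarchy]\label{ex:hierarchy}
Let $x_{ij}=1/(j-i)$ for $i\neq j$. Every agent admires those ranked above her and looks down on those ranked below, more strongly the closer they are in rank. For $n=4$,
\[
c_{\{1,2\}}=c_{\{3,4\}}=\tfrac1{12},\qquad
c_{\{1,3\}}=c_{\{2,4\}}=\tfrac43,\qquad
c_{\{1,4\}}=c_{\{2,3\}}=\tfrac34 .
\]
We show in the proof of Proposition \ref{prop:asym} that all the $c_A$ are positive for every even $n$.
\end{example}

\begin{proposition}[Balance is not generic]\label{prop:asym}
Let $n=3$, or let $n\geq4$ be even. There is a nonempty open cone $\mathcal{O}_n\subset\M$ such that, if $X(0)\in\mathcal{O}_n$, then $X(t)$ is not balanced for any $t\in[0,T)$, and $X(t)/\|X(t)\|$ has no balanced accumulation point. For even $n$ one can take
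\[
\mathcal{O}_n=\{X\in\M:\ c_A(X)>0\ \text{ for all } A \text{ with } |A|=n/2\}.
\]
\end{proposition}

This disproves the asymmetric part of the conjecture. Since $\mathcal{O}_n$ is an open cone, it has positive probability when appraisals are drawn independently and uniformly from an interval $[-a,a]$. That probability may be very small, and so simulations can miss it. The case $n=3$ confirms failures that \citet{cvb} observed numerically.

\section{Predicting the factions: the case of random reciprocal ties}\label{sec:random}

Proposition \ref{prop:sym} does not give the factions as a formula in the initial ties. When friendship and enmity are equally likely at the start, however, it determines their distribution exactly.

\begin{corollary}\label{cor:uniform}
Let the $x_{ij}(0)=x_{ji}(0)$, for $i<j$, be independent, with densities that are symmetric around zero. Then balance is reached almost surely, and each of the $2^{n-1}$ divisions into factions has probability $2^{1-n}$.
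\end{corollary}

In particular, universal friendship has probability $2^{1-n}$, and the number of allies of a given agent is binomial with parameters $n-1$ and $1/2$.

The explosion at time $T$ is not needed for balance to emerge. Following \citet{kulakowski}, we can bound ties by a constant $R$ and study
\begin{equation}\label{eq:bounded}
\dot x_{ij}=\Big(1-\frac{x_{ij}^2}{R^2}\Big)\sum_{k\neq i,j}x_{ik}x_{kj}.
\end{equation}

\begin{corollary}\label{cor:bounded}
For almost every $X(0)\in\Sy$ there is $R_0$ such that, for all $R\geq R_0$, the solution of \eqref{eq:bounded} becomes balanced in finite time and converges to $R(ss^\top-I)$, where $s$ is as in Proposition \ref{prop:sym}.
\end{corollary}

So, for fixed $n$ and any initial distribution with a density, the probability of balance tends to one as the bound is relaxed. The conclusion can fail for a fixed $R$, because jammed states return. Take the example of \citet{antal} with three mutually hostile cliques of three agents each, and give all ties strength $R$. The sum in \eqref{eq:bounded} is $7R^2$ for a friendly tie and $-R^2$ for a hostile one. This unbalanced network therefore attracts all nearby networks with $|x_{ij}|<R$.

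\section{Conclusion}\label{sec:conclusion}

We have studied a society in which every tie is revised in the light of third parties and nobody appraises herself. When ties are reciprocal, this pressure almost always leads to structural balance, whatever the size of the population. When they are not, it may never do so, and for even populations the obstacle can be read off the initial network.

Two questions remain for asymmetric ties. The first concerns odd $n\geq5$, where the population cannot be divided into equal halves and our obstruction does not apply. The second is whether, for random initial appraisals, the probability of balance tends to one as the population grows.

\appendix

\section{Proofs}\label{app:proofs}

We use two classical results on smooth dynamics.

\medskip\noindent\textbf{Fact 1} \citep{loj}. On a compact real analytic Riemannian manifold, every trajectory of the gradient flow of a real analytic function converges to a single critical point.

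\medskip\noindent\textbf{Fact 2} \citep[Theorem III.7]{shub}. Let $G$ be a smooth diffeomorphism of a manifold, and let $p$ be a fixed point at which the derivative of $G$ has an eigenvalue of modulus greater than one. Then there are an open neighborhood $U$ of $p$ and an embedded $C^1$ disc $W$ of positive codimension such that every point whose forward orbit stays in $U$ belongs to $W$.

\subsection*{Proof of Lemma \ref{lem:shape}}

For $E\in\Sy$, the derivative of $\frac13\tr Z^3$ in the direction $E$ is $\tr(Z^2E)=\langle\Pi(Z^2),E\rangle$. The component of $\Pi(Z^2)$ normal to $\Sigma$ is $\langle\Pi(Z^2),Z\rangle Z=(\tr Z^3)Z$. So the right--hand side of \eqref{eq:shape} is the gradient of $\Phi$ on $\Sigma$. The solution is global because $\Sigma$ is compact, and it converges by Fact 1.

Since $dr/d\sigma=r\tr Z^3$, we have $d(rZ)/d\sigma=r\,\Pi(Z^2)$. Dividing by $dt/d\sigma=1/r$ gives $d(rZ)/dt=\Pi((rZ)^2)$. Uniqueness of solutions of \eqref{eq:model} gives $X(t(\sigma))=r(\sigma)Z(\sigma)$. \qed

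\subsection*{Proof of Lemma \ref{lem:saddle}}

Let $Z$ be a rest point and put $\lambda=\tr Z^3$. Then $\Pi(Z^2)=\lambda Z$, so
\begin{equation}\label{eq:rest}
Z^2-\lambda Z=D,\qquad\text{where $D$ is diagonal and } D_{ii}=\sum_jz_{ij}^2 .
\end{equation}
The tangent vectors at $Z$ are the $E\in\Sy$ with $\langle E,Z\rangle=0$. For a unit tangent vector, differentiating $\Phi(Z\cos\tau+E\sin\tau)$ twice at $\tau=0$ gives $2\tr(ZE^2)-\lambda$. The Hessian is therefore
\begin{equation}\label{eq:hessian}
H(E)=2\tr(ZE^2)-\lambda\|E\|^2=\tr\big((2Z-\lambda I)E^2\big).
\end{equation}
We must find a tangent $E$ with $H(E)>0$, unless $Z$ is some $B_s$.

Join $i$ and $j$ when $z_{ij}\neq0$. By \eqref{eq:rest}, $D$ commutes with $Z$, that is, $z_{ij}(D_{ii}-D_{jj})=0$. So $D_{ii}$ is constant on each connected component. Since $Z\neq0$, some component $C$ has at least two agents, and there $D_{ii}=d>0$. The eigenvalues of the block $Z[C,C]$ are then roots of $x^2-\lambda x-d$. Call these roots $a>0>b$. Both occur, because the block has trace zero. Also $a+b=\lambda$, so $a>\lambda$.

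\medskip\noindent\textbf{Case 1: $C$ is not the whole population.} Let $u$ be a unit eigenvector of $Z$, supported on $C$, with eigenvalue $a$. The block $Z[C^c,C^c]$ has trace zero, so $Z$ has a unit eigenvector $v$, supported on $C^c$, with eigenvalue $a'\geq0$. Put $E=uv^\top+vu^\top$. The supports are disjoint, so $E$ has zero diagonal and $\langle E,Z\rangle=2u^\top Zv=0$. Since $E^2=uu^\top+vv^\top$,
\[
H(E)=2(a+a'-\lambda)>0 .
\]

\noindent\textbf{Case 2: $C$ is the whole population.} Write $Z=aP+bQ$, where $P$ and $Q=I-P$ are the orthogonal projections on the two eigenspaces. Then
\[
P_{ii}=\frac{-b}{a-b},\qquad P_{ij}=\frac{z_{ij}}{a-b}\quad(i\neq j).
\]
If $P$ has rank one, its constant diagonal forces $P=ss^\top/n$ with $s\in\{-1,1\}^n$. Then $Z$ is a positive multiple of $ss^\top-I$, and so $Z=B_s$.

Suppose that $P$ has rank at least two. We have $2Z-\lambda I=(a-b)(P-Q)$. For symmetric $E$,
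\[
\tr(PE^2)=\|PEP\|^2+\|PEQ\|^2,\qquad \tr(QE^2)=\|QEQ\|^2+\|PEQ\|^2 .
\]
Hence \eqref{eq:hessian} becomes
\begin{equation}\label{eq:blocks}
H(E)=(a-b)\big(\|PEP\|^2-\|QEQ\|^2\big).
\end{equation}
Choose orthonormal $u,v$ in the range of $P$ and put $M=uu^\top-vv^\top$. Then $PMP=M$, $\tr M=0$ and $\|M\|^2=2$.

It remains to cancel the diagonal of $M$. For $\gamma\in\mathbb{R}^n$, put $\Gamma=\diag(\gamma)$ and $N=P\Gamma Q+Q\Gamma P$. The identity $P^2=P$ gives $P_{ii}(1-P_{ii})=\sum_{j\neq i}P_{ij}^2$, and therefore
\[
N_{ii}=2\sum_jP_{ij}Q_{ij}\gamma_j=2\sum_{j\neq i}P_{ij}^2(\gamma_i-\gamma_j).
\]
This is the Laplacian of the graph with weights $2P_{ij}^2$, applied to $\gamma$. The graph is connected, so the range of its Laplacian consists of all vectors with zero sum. Since $\tr M=0$, we can choose $\gamma$ with $N_{ii}=M_{ii}$ for all $i$.

Put $E=M-N$. This matrix is symmetric with zero diagonal, and $PEP=M$, $QEQ=0$. Thus $\langle E,Z\rangle=a\tr M=0$, so $E$ is tangent, and \eqref{eq:blocks} gives $H(E)=2(a-b)>0$.

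\medskip
Finally, every local maximizer is a rest point with a negative semidefinite Hessian, and so it is some $B_s$. A global maximizer exists, and $\Phi$ takes the same value at all the $B_s$. So all of them are maximizers. \qed

\subsection*{Proof of Proposition \ref{prop:sym}}

Let $G$ be the time--one map of \eqref{eq:shape}, which is a diffeomorphism of $\Sigma$. Let $K$ be the set of rest points other than the $B_s$. At $p\in K$, the derivative of $G$ is the exponential of the Hessian. By Lemma \ref{lem:saddle} it has an eigenvalue greater than one. Fact 2 then provides a neighborhood $U_p$ and a disc $W_p$, which has measure zero in $\Sigma$. Countably many of these neighborhoods, say $U_{p_1},U_{p_2},\dots$, cover $K$.

If $Z(\sigma)$ converges to a point of $K$, then it eventually stays in one $U_{p_k}$. So $Z(0)$ belongs to
\[
\bigcup_{k\geq1}\bigcup_{\ell\geq0}G^{-\ell}(W_{p_k}),
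\]
which has measure zero in $\Sigma$. The cone over this set, together with the origin, has measure zero in $\Sy$. For $X(0)$ outside it, Lemma \ref{lem:shape} gives $Z(\sigma)\to B_s$ for some $s$.

The eigenvalues of $ss^\top-I$ are $n-1$, once, and $-1$, with multiplicity $n-1$. Hence
\[
\tr Z(\sigma)^3\to\tr B_s^3=\frac{n-2}{\sqrt{n(n-1)}}=:\lambda_*>0 .
\]
So $r(\sigma)$ grows exponentially and $t(\sigma)$ has a finite limit. This limit is the maximal time $T$, because $\|X\|=r\to\infty$. Moreover, $d(1/r)/dt=-\tr Z^3\to-\lambda_*$ and $1/r\to0$, so $(T-t)r\to1/\lambda_*$. Therefore $(T-t)X(t)\to B_s/\lambda_*$, which is \eqref{eq:profile}. The limit is balanced, and balance is an open condition, so $X(t)$ is balanced for all $t$ close to $T$. \qed

\subsection*{Proof of Lemma \ref{lem:conserved}}

Put $Y=X[A,A^c]$. This block contains no diagonal entry of $X$, so $\Pi$ does not affect it. Splitting the sum over third parties between $A$ and $A^c$ gives
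\[
\dot Y=X[A,A]\,Y+Y\,X[A^c,A^c].
\]
By Jacobi's formula,
\[
\frac{d}{dt}\det Y=\tr\big(\operatorname{adj}(Y)\dot Y\big)=\big(\tr X[A,A]+\tr X[A^c,A^c]\big)\det Y=0,
\]
because $X$ has zero diagonal. \qed

\subsection*{Proof of Lemma \ref{lem:perron}}

For any $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$, the matrix $\Lambda X-X^\top\Lambda$ is skew--symmetric. We first show that its Pfaffian is
\begin{equation}\label{eq:pf}
\Pf(\Lambda X-X^\top\Lambda)=\sum_{|A|=m}c_A(X)\prod_{i\in A}\lambda_i .
\end{equation}
Consider the two--form
\[
\omega=\sum_{i\neq j}\lambda_ix_{ij}\,e_i\wedge e_j=\sum_{i<j}(\lambda_ix_{ij}-\lambda_jx_{ji})\,e_i\wedge e_j .
\]
By the definition of the Pfaffian, the left--hand side of \eqref{eq:pf} is the coefficient of $e_1\wedge\dots\wedge e_n$ in $\omega^m/m!$. Expanding the first expression for $\omega$, we get one term for each collection of $m$ disjoint ordered pairs $(i,j)$. Such a collection is determined by the set $A$ of first coordinates and by a bijection $a_k\mapsto b_{\pi(k)}$ from $A$ to $A^c$. Its term is
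\[
\Big(\prod_{k}\lambda_{a_k}x_{a_kb_{\pi(k)}}\Big)\operatorname{sgn}(\pi)\,\varepsilon(A)\;e_1\wedge\dots\wedge e_n .
\]
Summing over $\pi$ and then over $A$ proves \eqref{eq:pf}.

Now let $X$ be balanced with factions $s$. Put $S=\diag(s)$ and $Y=SXS$. All off--diagonal entries of $Y$ are positive. By the Perron--Frobenius theorem, there are $\rho>0$ and strictly positive vectors $u,v$ with $Yu=\rho u$ and $Y^\top v=\rho v$. Choose $\lambda_i=v_i/u_i>0$, so that $\Lambda u=v$. Then
\[
(\Lambda Y-Y^\top\Lambda)u=\rho v-\rho v=0 .
\]
Hence $\Lambda X-X^\top\Lambda=S(\Lambda Y-Y^\top\Lambda)S$ is singular. The square of its Pfaffian is its determinant, so \eqref{eq:pf} vanishes. \qed

\subsection*{Proof of Proposition \ref{prop:asym}}

It suffices to find a nonempty open cone that solutions cannot leave and that contains no balanced matrix. The claim on accumulation points then follows because balance is an open condition.

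\medskip\noindent\textbf{Even $n$.} The set $\mathcal{O}_n$ in the statement is an open cone. Solutions cannot leave it, by Lemma \ref{lem:conserved}, and it contains no balanced matrix, by Lemma \ref{lem:perron}. We check that it contains the matrix of Example \ref{ex:hierarchy}. Cauchy's determinant formula gives
\[
\det X[A,A^c]=\det\Big(\frac1{b_\ell-a_k}\Big)_{k,\ell}
=\frac{\prod_{k<\ell}(a_k-a_\ell)(b_\ell-b_k)}{\prod_{k,\ell}(b_\ell-a_k)} .
\]
This is nonzero, with sign $(-1)^{m(m-1)/2+\nu}$, where $\nu$ is the number of pairs $(k,\ell)$ with $a_k>b_\ell$. The permutation $(a_1,\dots,a_m,b_1,\dots,b_m)$ has exactly $\nu$ inversions. It is turned into $(a_1,b_1,\dots,a_m,b_m)$ by $m(m-1)/2$ adjacent transpositions. So the sign of the determinant is $\varepsilon(A)$, and $c_A(X)>0$.

\medskip\noindent\textbf{Three agents.} Here the conserved quantities are the classical ones of the three--wave interaction. Put
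\[
q_1=x_{23}x_{32},\quad q_2=x_{13}x_{31},\quad q_3=x_{12}x_{21},
\]
\[
h=x_{12}x_{23}x_{31},\quad \bar h=x_{21}x_{32}x_{13}.
\]
Equation \eqref{eq:model} gives $\dot q_1=\dot q_2=\dot q_3=h+\bar h$, and both $h$ and $\bar h$ have derivative $q_1q_2+q_1q_3+q_2q_3$. So the differences of the $q_i$ are constant, and so is $\kappa=h-\bar h$. Also $h\bar h=q_1q_2q_3$, which gives
\begin{equation}\label{eq:three}
\kappa^2+4q_1q_2q_3=(h+\bar h)^2\geq0 .
\end{equation}
Write $\delta=q_2-q_3$ and define the open cone
\[
\mathcal{O}_3=\{X\in\M:\ q_1>q_2>q_3,\ \ \kappa^2<\delta^3/2,\ \ q_2+q_3<0\}.
\]
It contains the matrix with $x_{12}=x_{23}=x_{32}=1$, $x_{21}=-1$ and $x_{13}=x_{31}=0$.

The first two conditions involve only conserved quantities. If a solution starting in $\mathcal{O}_3$ reached $q_2+q_3=0$, we would have $q_3=-\delta/2$ and $q_1>q_2=\delta/2$. Then $4q_1q_2q_3<-\delta^3/2<-\kappa^2$, contradicting \eqref{eq:three}. So solutions stay in $\mathcal{O}_3$. There $x_{12}x_{21}=q_3<0$, which excludes balance. \qed

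\subsection*{Proof of Corollary \ref{cor:uniform}}

The initial distribution has a density on $\Sy$, so Proposition \ref{prop:sym} applies almost surely. Let $S$ be a diagonal matrix with entries $\pm1$. If $X(t)$ solves \eqref{eq:model} and ends with factions $s$, then $SX(t)S$ solves \eqref{eq:model} and ends with factions $Ss$. The matrices $X(0)$ and $SX(0)S$ have the same distribution. Any division can be mapped to any other by a suitable $S$, so all $2^{n-1}$ divisions are equally likely. \qed

\subsection*{Proof of Corollary \ref{cor:bounded}}

Take $X(0)$ as in Proposition \ref{prop:sym}, and a time $t_0<T$ at which the solution of \eqref{eq:model} is balanced with factions $s$. The vector field in \eqref{eq:bounded} depends smoothly on the parameter $1/R^2$, and equals that of \eqref{eq:model} when the parameter is zero. So, for all large $R$, the solution of \eqref{eq:bounded} exists on $[0,t_0]$, and $y_{ij}=s_is_jx_{ij}$ lies in $(0,R)$ at time $t_0$ for all $i\neq j$.

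The $y_{ij}$ also satisfy \eqref{eq:bounded}. They cannot reach $R$, because each hyperplane $y_{ij}=R$ is invariant. As in \eqref{eq:absorbing}, they increase after $t_0$. If $\eta>0$ is their minimum at $t_0$, then
\[
\dot y_{ij}\geq(n-2)\,\eta^2\,(1-y_{ij}^2/R^2)\qquad\text{for } t\geq t_0 .
\]
Hence $y_{ij}\to R$. \qed

\section{Influence through longer chains}\label{app:chains}

Appraisals may also travel along longer walks in the network. For an even integer $p\geq2$, consider
\begin{equation}\label{eq:chains}
\dot X=\Pi(X^p),\qquad X(0)\in\Sy .
\end{equation}

\begin{proposition}
For every $n\geq3$, every even $p\geq2$ and almost every $X(0)\in\Sy$, the solution of \eqref{eq:chains} has a finite maximal time $T$, and $X(t)/\|X(t)\|\to B_s$ as $t\uparrow T$, for some $s\in\{-1,1\}^n$.
\end{proposition}

\begin{proof}
With $d\sigma=\|X\|^{p-1}dt$, the shape follows the gradient ascent of $\tr Z^{p+1}/(p+1)$ on $\Sigma$, and $d\log\|X\|/d\sigma=\tr Z^{p+1}$. Since $(n-1)^{p+1}>n-1$, we have $\tr B_s^{p+1}>0$. So the proof of Proposition \ref{prop:sym} applies once we extend Lemma \ref{lem:saddle}.

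At a rest point $Z$, put $\lambda=\tr Z^{p+1}$ and $g(x)=x^p-\lambda x$. Then $g(Z)$ is diagonal, with entries $\|Z^{p/2}e_i\|^2$. As before, these entries are constant on each component, and they equal some $d>0$ on a component with at least two agents. The function $g$ is strictly convex and $g(0)=0$, so $g(x)=d$ has exactly two roots $a>0>b$. Both are eigenvalues of that component's block, since its trace is zero.

In an orthonormal eigenbasis of $Z$, with eigenvalues $\mu_k$, the Hessian is
\[
H(E)=\sum_{k,\ell}g[\mu_k,\mu_\ell]\,E_{k\ell}^2 ,
\]
where $g[\mu,\mu']=(g(\mu)-g(\mu'))/(\mu-\mu')$ and $g[\mu,\mu]=g'(\mu)$. The set $J=\{x>0:g(x)>0\}$ is an interval containing $a$, and convexity gives $g'(x)\geq g(x)/x>0$ on $J$.

Suppose first that the network is disconnected. The top eigenvalue $a'$ of another component is $0$ if that component is a single agent, and lies in $J$ otherwise. In both cases $g[a,a']>0$. The matrix $E$ of Case 1, built from eigenvectors for $a$ and $a'$, then gives $H(E)=2g[a,a']>0$.

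Suppose next that the network is connected, so that $Z=aP+bQ$. If $P$ has rank one, then $Z=B_s$ as before. Otherwise we use the matrix $E$ of Case 2. Since $g[a,b]=0$, $PEP=M$ and $QEQ=0$, we obtain $H(E)=2g'(a)>0$.
\end{proof}

\end{document}
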